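\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{boxedminipage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\EGGD}{\textsc{Editing to a Graph of Given Degrees}}

\begin{document}

\title{A Simple Algorithm for Editing to a Graph of Given Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \EGGD, each vertex of an $n$-vertex graph has a target degree of at most $d$, and we may use at most $k$ vertex deletions, edge deletions and edge additions to bring every remaining vertex to its target. Golovach proved that the problem can be solved in time $2^{O(kd^2+k\log k)}\cdot poly(n)$. We give a short, self-contained proof of this theorem based on one exchange argument. The proof yields the better bound $(k+d)^{O(k)}\cdot poly(n)$, and it also works when each vertex has a list of admissible degrees.
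\end{abstract}

\section{Introduction}
A graph editing problem asks whether a few elementary changes suffice to give a graph some desired property. General answers are known for hereditary properties. Lewis and Yannakakis~\cite{LewisY80} showed that vertex deletion is NP-hard for all non-trivial ones, and Cai~\cite{Cai96} showed that editing is fixed-parameter tractable (FPT) in the number of changes if there are finitely many forbidden induced subgraphs.

Having prescribed degrees is not a hereditary property. The parameterized study of such properties goes back to Moser and Thilikos~\cite{MoserT09} and to Mathieson and Szeider~\cite{MathiesonS12}. The latter paper includes the following problem, where
$$S\subseteq\{\text{vertex deletion},\text{edge deletion},\text{edge addition}\}$$
is the set of permitted operations.

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\EGGD\\
\begin{tabular}{ r p{.75\textwidth} }
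\textit{Instance:} & A graph $G$, integers $d\geq 1$ and $k\geq 0$, and target degrees $\delta\colon V(G)\rightarrow\{0,\ldots,d\}$.\\
\textit{Parameter:} & $k+d$.\\
\textit{Question:} & Can at most $k$ operations from $S$ turn $G$ into a graph in which every vertex $v$ has degree $\delta(v)$?
\end{tabular}
\end{boxedminipage}
\end{center}

Mathieson and Szeider proved that with vertex deletions the problem is W[1]-hard for the parameter $k$. They also proved that it is FPT for $k+d$, using first-order model checking on graphs of bounded degree (see Seese~\cite{Seese96}).

Golovach~\cite{Golovach15} gave a direct algorithm for the case when $S$ contains vertex deletion and edge addition. Its running time is $2^{O(kd^2+k\log k)}\cdot poly(n)$, the best bound we know of in the literature (see also the survey~\cite{CrespelleDFG23}). The proof combines branching, a matching-based algorithm for small instances, a decomposition into alternating trails, random separation~\cite{CaiCC06}, dynamic programming over integer partitions, and derandomization by universal sets~\cite{NaorSS95}. The same paper proves a kernelization lower bound, a separate result that we do not revisit. Golovach and Mertzios~\cite{GolovachM17} later applied random separation and dynamic programming to the variant in which only the degree sequence is prescribed.

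In Section~\ref{sec:FPT} we prove Golovach's algorithmic theorem without any of these tools, for every $S$ and with running time $(k+d)^{O(k)}\cdot poly(n)$. A solution falls into small clusters that interact only through added edges. Unless a cluster has to repair a wrong degree, it can be replaced by any remote cluster that accepts these edges at the same cost. It is therefore enough to mark a bounded number of clusters of each type and search among them by brute force.

The closest earlier argument is the kernelization of Froese, Nichterlein and Niedermeier~\cite{FroeseNN16} for the case of edge additions alone. They keep all unsatisfied vertices and sufficiently many vertices of each type, where a type is a number of new edges that a vertex can accept. We apply their idea to clusters instead of single vertices, which lets us handle deletions. Grouping nearby deletions, describing a partial solution by its cost and its missing degrees, and redirecting added edges all appear in Golovach's dynamic programming~\cite{Golovach15}. Our preprocessing rule comes from~\cite{MathiesonS12,Golovach15}, and listing small connected sets in graphs of bounded degree is standard (see, e.g.,~\cite{KomusiewiczS15}). Everything we use is proved below.

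\section{Basic definitions and preliminaries}\label{sec:defs}

\noindent
{\bf Graphs.}
All graphs are finite, simple and undirected. We write $d_G(v)$ for the degree of $v$ in $G$. For $X\subseteq V(G)$, the subgraph induced by $X$ is $G[X]$, and $N[X]$ consists of the vertices of $X$ and their neighbors. Neighborhoods are always taken in $G$. Two sets $X$ and $Y$ are \emph{close} if $N[X]\cap N[Y]\neq\emptyset$, that is, if they are at distance at most two. The \emph{square} $G^2$ is the graph on $V(G)$ in which two distinct vertices are adjacent if their distance in $G$ is at most two. We identify a connected component with its vertex set.

\medskip
\noindent
{\bf Parameterized Complexity.}
A problem is FPT for a parameter $p$ if instances of size $n$ can be solved in time $f(p)\cdot poly(n)$ for a computable function $f$. Throughout, $poly(n)$ is a polynomial that does not depend on the parameters.

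\medskip
\noindent
{\bf Solutions of \EGGD.}
An \emph{edit} of $G$ is a triple $F=(U,D,A)$, where $U\subseteq V(G)$ is the set of deleted vertices, $D\subseteq E(G-U)$ is the set of deleted edges, and the set $A$ of added edges consists of non-edges of $G-U$. A set must be empty if its operation is not in $S$. The \emph{size} of $F$ is $|F|=|U|+|D|+|A|$, and the edited graph is $G_F=G-U-D+A$. The edit is a \emph{solution} if $|F|\leq k$ and $d_{G_F}(v)=\delta(v)$ for all $v\in V(G_F)$.

We say that $F$ is \emph{inside} a set $X\subseteq V(G)$ if $X$ contains $U$ and both ends of every pair in $D\cup A$. Such an edit does not \emph{affect} any vertex $v\notin N[X]$: it leaves $v$ and the set of edges at $v$ unchanged.

Every solution is inside a set of at most $2k$ vertices. Such a set has at most $2k^2+k$ vertices and pairs of vertices in total. Hence, for $k\geq 1$, at most $(2k^2+k+1)^k\leq(2k)^{2k}$ edits of size at most $k$ are inside it.

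\section{FPT-algorithm for Editing to a Graph of Given Degrees}\label{sec:FPT}
Let $S$ be any set of permitted operations. This section establishes the following result.

\begin{theorem}\label{thm:fpt}
A deterministic algorithm solves \EGGD{} on $n$-vertex graphs in time $(k+d)^{O(k)}\cdot poly(n)$, and returns a solution if there is one.
\end{theorem}

For $k\geq 1$ we have $k+d\leq k2^d$, so the running time is at most $2^{O(kd+k\log k)}\cdot poly(n)$. Thus Theorem~\ref{thm:fpt} implies both Theorem~1 and Corollary~1 of~\cite{Golovach15}.

\subsection{Preliminaries}
For $j\in\{1,\ldots,2k\}$, a \emph{$j$-cluster} is a set of $j$ vertices that induces a connected subgraph of $G^2$. A \emph{cluster} is a $j$-cluster for some such $j$.

\begin{lemma}\label{lem:count}
Let $\Delta>k\geq 1$ be integers, and let $G$ have maximum degree at most $\Delta$. Then all clusters can be listed in time $\Delta^{O(k)}\cdot poly(n)$. Moreover, for every $j$ and every set $X$ of at most $2k$ vertices, the number of $j$-clusters close to $X$ is less than $\Delta^{4j}$.
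\end{lemma}

\begin{proof}
Let $v$ be a vertex of a $j$-cluster. Going around a spanning tree shows that the cluster is the vertex set of a walk in $G^2$ that starts at $v$ and has $2j-2$ steps. The degrees of $G^2$ are at most $\Delta^2$, so there are at most $\Delta^{4j-4}$ such walks. Trying them for all $v$ and $j$ lists the clusters.

A cluster close to $X$ contains a vertex $v$ at distance at most two from $X$ in $G$. There are at most $2k(\Delta^2+1)\leq(\Delta^2-1)(\Delta^2+1)<\Delta^4$ choices for $v$, and each lies in at most $\Delta^{4j-4}$ clusters of size $j$.
\end{proof}

\subsection{The algorithm}
Given an instance $(G,\delta,d,k)$, the algorithm bounds the degrees, marks some clusters, and searches among the marked clusters.

\medskip
\noindent
{\bf Preprocessing.}
One operation lowers the degree of a surviving vertex by at most one. Hence every solution deletes all vertices of degree greater than $k+d$, which justifies the following rule.

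\medskip
\noindent
{\bf High degree rule.}
Let $v$ be a vertex with $d_G(v)>k+d$. Answer NO if $k=0$ or vertex deletion is not in $S$. Otherwise, delete $v$ and decrease $k$ by one.

\medskip
We apply the rule as long as possible, and we remember the deleted vertices in order to add them to the solution at the end. If now $k=0$, we only have to test whether the empty edit is a solution. So assume that $k\geq 1$ and put $\Delta=k+d$. The hypotheses of Lemma~\ref{lem:count} then hold.

\medskip
\noindent
{\bf Marking.}
Fix a linear order of $V(G)$, and let $C=\{v_1<\dots<v_j\}$ be a $j$-cluster. For $c,a_1,\ldots,a_j\in\{0,\ldots,k\}$, we say that $C$ has \emph{type} $(c,a_1,\ldots,a_j)$ if there is an edit $F$ of size $c$ inside $C$, called a \emph{witness}, such that
\begin{itemize}
\item[i)] $a_i=0$ for every $v_i$ deleted by $F$,
\item[ii)] $d_{G_F}(v_i)+a_i=\delta(v_i)$ for every $v_i$ not deleted by $F$,
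\item[iii)] $d_{G_F}(v)=\delta(v)$ for every $v\in N[C]\setminus C$.
\end{itemize}
In words, $c$ operations inside $C$ make all degrees in $N[C]$ correct, provided that each $v_i$ also receives $a_i$ new edges from far away. In addition, we say that $C$ has the \emph{special type} if $d_G(v)\neq\delta(v)$ for some $v\in N[C]$. A cluster may have several types, or none.

\medskip
\noindent
{\bf Marking rule.}
For each $j\in\{1,\ldots,2k\}$ and each type, including the special one, choose any $\Delta^{4j}$ distinct $j$-clusters of this type, or all of them if there are fewer. Mark every cluster that is chosen at least once.

\begin{lemma}\label{lem:exchange}
If the instance has a solution, then it has a solution inside a set $X$ such that $|X|\leq 2k$ and every component of $G^2[X]$ is a marked cluster.
\end{lemma}

\begin{proof}
Among the sets $X$ of at most $2k$ vertices that have a solution inside them, take one for which $G^2[X]$ has the fewest unmarked components. Let $F$ be a solution inside $X$, and suppose that $C=\{v_1<\dots<v_j\}$ is an unmarked component. Since $C$ was never chosen, the rule chose $\Delta^{4j}$ clusters of size $j$ for each type of $C$. By Lemma~\ref{lem:count},
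\begin{itemize}
\item[$(*)$] every type of $C$ is also a type of some marked $j$-cluster that is not close to $X$.
\end{itemize}
The solution $F$ does not affect the vertices outside $N[X]$, so they have their target degrees already in $G$. Hence every cluster of the special type is close to $X$. By $(*)$, $C$ does not have the special type, that is,
\begin{equation}\label{eq:correct}
d_G(v)=\delta(v)\quad\text{for all }v\in N[C].
\end{equation}

Let $Y=X\setminus C$. As $C$ is a component of $G^2[X]$, the sets $N[C]$ and $N[Y]$ are disjoint. In particular, $G$ has no edge between $C$ and $Y$. So $F$ consists of an edit $F_C$ inside $C$, an edit $F_Y$ inside $Y$, and a set $B$ of added edges between $C$ and $Y$. Let $a_i$ be the number of edges of $B$ at $v_i$. The edit $F_Y$ affects no vertex of $N[C]$, and the edges of $B$ avoid both the deleted vertices and $N[C]\setminus C$. Since $F$ is a solution, it follows that $C$ has type $(|F_C|,a_1,\ldots,a_j)$ with witness $F_C$.

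By $(*)$, some marked cluster $C'=\{v_1'<\dots<v_j'\}$ of this type is not close to $X$. Then $N[C]$, $N[C']$ and $N[Y]$ are pairwise disjoint. Let $F_{C'}$ be a witness of this type for $C'$, and let $F'$ consist of $F_{C'}$, $F_Y$ and the added edges
$$B'=\{v_i'y\mid v_iy\in B,\ y\in Y\}.$$
Each pair $v_i'y\in B'$ is a non-edge of $G$, because $C'$ is not close to $Y$. Neither of its ends is deleted: $y$ survives in $G_F$, and $v_i'$ survives by i), as $a_i>0$. Thus $F'$ is an edit inside $X'=C'\cup Y$, and $|F'|=|F|\leq k$. We check the degree of each vertex $v$ of $G_{F'}$.
\begin{itemize}
\item If $v\in N[C]$, then $F'$ does not affect $v$, and its degree is correct by~\eqref{eq:correct}.
\item If $v\in N[C']$, then only $F_{C'}$ and $B'$ can affect $v$. The set $B'$ has $a_i$ edges at $v_i'$ and none at the vertices of $N[C']\setminus C'$, so the degree is correct by ii) and iii).
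\item Otherwise, neither $F_C$ nor $F_{C'}$ affects $v$, and $B$ and $B'$ have equally many edges at $v$. So $v$ is a vertex of $G_F$ and has the same degree in $G_{F'}$ as in $G_F$, which is correct.
\end{itemize}
Hence $F'$ is a solution inside $X'$. We have $|X'|=|X|$, and the components of $G^2[X']$ are those of $G^2[X]$ with $C$ replaced by the marked cluster $C'$. This contradicts the choice of $X$.
\end{proof}

\noindent
{\bf Search.}
For every sequence $C_1,\ldots,C_t$ of marked clusters with $t\geq 0$ and $|C_1|+\dots+|C_t|\leq 2k$, we test all edits of size at most $k$ inside $C_1\cup\dots\cup C_t$. If one of them is a solution, we return it. Otherwise we answer NO, which is correct by Lemma~\ref{lem:exchange}.

\medskip
\noindent
{\bf Running time.}
Preprocessing takes polynomial time and does not increase $k$. There are $(k+1)^{j+1}+1\leq\Delta^{3j}$ possible types for $j$-clusters. To decide whether a cluster has a given type, we inspect its neighborhood or try at most $(2k)^{2k}$ edits. By Lemma~\ref{lem:count}, marking therefore takes time $\Delta^{O(k)}\cdot poly(n)$.

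At most $\Delta^{3j}\cdot\Delta^{4j}=\Delta^{7j}$ clusters of size $j$ are marked. There are $2^{2k}$ sequences $(j_1,\ldots,j_t)$ of positive integers with sum at most $2k$. For each of them, at most $\Delta^{7j_1}\cdots\Delta^{7j_t}\leq\Delta^{14k}$ sequences of marked clusters have these sizes. So the search tests at most
$$2^{2k}\cdot\Delta^{14k}\cdot(2k)^{2k}=(k+d)^{O(k)}$$
edits, each in polynomial time. This proves Theorem~\ref{thm:fpt}.\qed

\subsection{The case of degree lists}
In the more general problem \textsc{Degree Constraint Editing}~\cite{MathiesonS12}, each vertex has a list $\delta(v)\subseteq\{0,\ldots,d\}$, and the degree of each remaining vertex must belong to its list. Our proof uses only two facts about the targets: a correct degree is at most $d$, and whether a vertex is correct depends only on the vertex and its degree. It therefore remains valid if ``$=\delta(\cdot)$'' is replaced by ``$\in\delta(\cdot)$'' and ``$\neq\delta(\cdot)$'' by ``$\notin\delta(\cdot)$'' throughout.

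\begin{corollary}\label{cor:lists}
For every $S$, \textsc{Degree Constraint Editing} on $n$-vertex graphs is solvable in time $(k+d)^{O(k)}\cdot poly(n)$.
\end{corollary}

\section{Conclusion}
A count of connected sets and an exchange argument suffice to solve \EGGD{} in time $(k+d)^{O(k)}\cdot poly(n)$. We made no attempt to optimize the constant in the exponent. Golovach~\cite{Golovach15} asked whether his running time can be improved, and Theorem~\ref{thm:fpt} lowers the dependence of the exponent on $d$ from $d^2$ to $\log d$. He also asked for a direct algorithm for the version with degree lists and costs. Corollary~\ref{cor:lists} gives one for unit costs; we have not treated the weighted model of~\cite{MathiesonS12}. For fixed $d$, both his bound and ours are $2^{O(k\log k)}\cdot poly(n)$, and we leave open whether time $(d+1)^{O(k)}\cdot poly(n)$ is possible.

\end{document}
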